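\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{thmintr}{Theorem}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Virtually contact structures and transverse length]
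{Periodic orbits in virtually contact structures via transverse length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bae, Wiegand and Zehmisch on contractible periodic orbits in virtually contact structures, and of its application to magnetic flows. The bubbling-off analysis on the non-compact covering space is replaced by a differential inequality for the action of the level curves of a holomorphic disc. No bounds on derivatives of the contact form are needed.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction\label{sec:intro}}

Weinstein \cite{wein79} conjectured that every Reeb flow on a closed contact manifold has a periodic orbit. Hofer \cite{hof93} proved this for $3$-manifolds that are overtwisted or have non-trivial $\pi_2$, by following a family of holomorphic discs in the symplectisation until it degenerates. In higher dimensions the method applies to plastikstufes and Legendrian open books \cite{ah09,nr11,mnw13} and to subcritical surgeries \cite{gz16,gnw16}.

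For open manifolds the statement fails already on $\R^3$. Magnetic flows led Cieliebak--Frauenfelder--Paternain \cite{cfp10} to a class of open contact manifolds that retain some compactness. These \emph{virtually contact structures} live on coverings $M'$ of a closed manifold $M$. The contact form $\alpha$ is bounded, and $\rmd\alpha$ descends to $M$ although $\alpha$ need not; see Section~\ref{subsec:vcs}. Paternain asked whether they have periodic orbits. Bae--Wiegand--Zehmisch \cite[Theorem~1.1]{bwz} proved the following theorem under the hypothesis that the first three covariant derivatives of $\alpha$ are bounded. We give a simpler proof, which does not use that hypothesis.

\begin{thmintr}\label{thm:main}
Let $\alpha$ be the contact form of a virtually contact structure $M'\to M$ over a closed manifold $(M,\omega)$ of dimension $2n-1$, and put $\xi=\ker\alpha$. In each of the following cases $\alpha$ has a contractible periodic Reeb orbit.
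\begin{enumerate}
\item $n=2$ and $\xi$ is overtwisted.
\item $n=2$ and $\pi_2M'\neq0$.
\item $n\geq3$ and there is a Legendrian open book with boundary in $(M',\xi)$.
\item $n\geq3$, the upper boundary of the standard handle of index $1\leq k\leq n-1$ embeds into $(M',\xi)$, and its belt sphere is non-zero in
\begin{enumerate}
\item $\pi_{2n-2}M'$, where $k=1$, or
\item $\pi_3M'$, where $(n,k)=(3,2)$, or
\item $\pi_4M'$, where $(n,k)=(4,3)$, or
\item $\Omega^{SO}_{2n-1-k}M'$, where $k\geq2$.
\end{enumerate}
\item $n\geq3$, the structure is a covering contact connected sum in the sense of \cite{wz18}, neither summand of $M$ is a homotopy sphere, and no contact form on $M$ has differential $\omega$.
\end{enumerate}
\end{thmintr}

The proof is completed in Section~\ref{subsec:proof}. The motivating application concerns a charged particle on a Riemannian manifold $Q$, with potential $V$ and closed magnetic $2$-form $\sigma$. Its motion is the flow of $H=\frac12|p|^2+V(q)$ with respect to $\rmd(p\,\rmd q)+\sigma$. The next statement, proved in Section~\ref{subsec:magnetic}, contains \cite[Theorems~1.2 and~1.3]{bwz}.

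\begin{thmintr}\label{thm:magnetic}
Let $Q$ be closed and connected with $\dim Q\geq2$ and $\pi_1Q\neq1$. Let $0$ be a regular value of $V$ such that $\{V\geq0\}$ is a disc. Suppose that for some $v_0>0$ the lift of $\sigma$ to the universal cover has a primitive $\vartheta$ that vanishes over $\{V\geq-v_0\}$ and satisfies $\sup\frac12|\vartheta|^2<v_0$. Then there is a non-constant periodic motion of energy $H=0$ that is contractible in $\{V\leq0\}$.
\end{thmintr}

The main difficulty is to keep holomorphic discs inside a compact part of $\R\times M'$. In \cite[Sections~2--5]{bwz} the discs are rescaled and moved back by deck transformations. This changes the contact form, so limits of contact forms and almost complex structures have to be taken, twice in succession. That is the source of the $C^3$-hypothesis. Finite energy planes, cylinders and half-planes are then analysed in the limits.

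Our argument takes no such limits. Let $A(s)$ be the action of the curve along which a disc meets $\{s\}\times M'$, and let $\ell$ be the length of this curve measured transversely to the Reeb flow. The Cauchy--Schwarz inequality gives $\ell^2\leq AA'$. If there is no contractible periodic orbit, a flow box argument gives $A\leq C\ell^2$. Hence $A'\geq1/C$, and a disc of bounded area has bounded depth. Together with the monotonicity lemma this confines the discs; see Sections~\ref{sec:geometry} and~\ref{sec:discs}.

Comparing length and area in this way is the pattern of Gromov's proof of the monotonicity lemma \cite{gro85,sik94}. Level curves of the $\R$-coordinate were used as approximate orbits by Fish--Hofer \cite{fh23} and Prasad \cite{pra21}. What we add is the transverse isoperimetric inequality and the resulting depth estimate.

Sections~\ref{sec:moduli} and~\ref{sec:orbits} carry out the filling arguments, which \cite{bwz} adapts from the literature case by case. We use one moduli space for all cases. Its boundary condition is Lagrangian and its discs have minimal area, so they cannot bubble. Families of Lagrangian cylinders in a handle were used by Geiges--Zehmisch \cite{gz16}, and the boundary of a bidisc by Ghiggini--Niederkr\"uger--Wendl \cite{gnw16}. The local models for open books go back to \cite{nie06,mnw13}, and Lagrangian lifts to the symplectisation appear in \cite{ehs95}. For closed manifolds the topological conclusions, and the product structure of the filling behind them, are due to \cite{gz16,gnw16}. We read all of them off from a double suspension, which avoids surgery on the moduli space. Apart from classical topology and convex surface theory, we quote only the basic theory of holomorphic discs that lie in a compact set.


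\section{A transverse geometry\label{sec:geometry}}

Lengths transverse to the Reeb flow can be measured on the closed manifold $M$. In the absence of periodic orbits they control the action of loops.

\subsection{A virtually contact structure\label{subsec:vcs}}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $2n-1\geq3$, and let $\omega$ be a closed $2$-form whose kernel is a line field. Lifts to coverings are denoted by the same letters. A {\bf virtually contact structure} consists of a covering $M'\to M$ and a contact form $\alpha$ on $M'$ with $\rmd\alpha=\omega$ such that, for some $c,C>0$,
\[
|\alpha(v)|\leq C|v|\quad\text{for all }v,
\qquad
|\alpha(v)|\geq c|v|\quad\text{for }v\in\ker\omega.
\]
We may take $M'$ connected. The universal cover $\wM$ inherits a virtually contact structure. The Reeb vector field $R$ is bounded, hence complete.

We call $\alpha$ {\bf aperiodic} if $R$ has no contractible periodic orbit, multiple covers included. Equivalently, $R$ has no periodic orbit on $\wM$. \emph{From here to the end of Section~\ref{subsec:proof} we assume that $\alpha$ is aperiodic.}

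\subsection{Transverse length}

Choose an $\omega$-compatible complex structure $j$ on the bundle $TM/\ker\omega$ over $M$. Then $|v|_\perp^2=\omega([v],j[v])$ defines a seminorm on $TM$ with kernel $\ker\omega$. The {\bf transverse length} of a curve is $\ell_\perp(\gamma)=\int|\dot\gamma|_\perp$.

Write $v=v'+v''$ with $v'\in\ker\omega$ and $v''$ orthogonal to $\ker\omega$. Since $M$ is compact, $|v''|$ and $|v|_\perp$ are uniformly comparable. Moreover $c|v'|\leq|\alpha(v)|+C|v''|$. So there is a constant $C_0$ with
\begin{equation}\label{eq:norms}
C_0^{-2}|v|^2\leq\alpha(v)^2+|v|_\perp^2\leq C_0^2|v|^2
\qquad\text{on }TM'.
\end{equation}

\subsection{An isoperimetric inequality}

\begin{lem}\label{lem:iso}
For every $E>0$ there is $C_E>0$ such that each loop $\gamma$ in $\wM$ with $\int|\alpha(\dot\gamma)|\leq E$ satisfies
\[
\Big|\int_\gamma\alpha\Big|\leq C_E\,\ell_\perp(\gamma)^2.
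\]
\end{lem}

\begin{proof}
For loops with $\ell_\perp(\gamma)\geq\delta$ the constant $E/\delta^2$ works. So it suffices to treat loops with $\ell_\perp(\gamma)<\delta$, for some $\delta\leq1$ of our choice. By \eqref{eq:norms} they have length at most $C_0(E+1)$.

Deck transformations preserve length and transverse length. They also preserve $\int_\gamma\alpha$, which is the $\omega$-area of a spanning disc. We may therefore move $\gamma$ so that it starts in a fixed compact set $K_0\subset\wM$. After this move we still have $\int|\alpha(\dot\gamma)|\leq T:=C_0^2(E+1)$.

The Reeb orbit through a point $x\in K_0$ is injective. Hence, for a small closed $(2n-2)$-ball $\Delta$ centred at $x$ and transverse to $R$, the flow embeds $[-T-2,T+2]\times\Delta$ into $\wM$. In this flow box $\alpha=\rmd\tau+\beta$, where $\tau$ is the time and $\beta$ is a $1$-form on $\Delta$. Furthermore, $|v|_\perp$ is comparable to the Euclidean length of the $\Delta$-component of~$v$.

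Suppose that $\gamma$ starts in $(-1,1)\times\Int\frac12\Delta$. While $\gamma$ stays in the box, its $\Delta$-coordinate moves by at most $C_x\ell_\perp(\gamma)$, and $\tau$ moves by at most $T+C_x\ell_\perp(\gamma)$. So there is $\delta_x>0$ such that $\gamma$ cannot leave the box if $\ell_\perp(\gamma)<\delta_x$. In that case let $\bar\gamma$ be the projection of $\gamma$ to $\Delta$. Stokes' theorem on the cone over $\bar\gamma$ with vertex $\bar\gamma(0)$ gives
\[
\Big|\int_\gamma\alpha\Big|=\Big|\int_{\bar\gamma}\beta\Big|
\leq\sup_\Delta|\rmd\beta|\cdot\length(\bar\gamma)^2
\leq C_x'\,\ell_\perp(\gamma)^2.
\]
Finitely many of the sets $(-1,1)\times\Int\frac12\Delta$ cover $K_0$. Take the smallest $\delta_x$ and the largest $C_x'$.
\end{proof}


\section{Holomorphic discs\label{sec:discs}}

In this section we show that holomorphic discs of bounded area whose boundaries lie in a compact set cannot escape, either along $\R$ or along $M'$.

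\subsection{An almost complex structure}

Let $W=\R\times M'$, with Liouville form $\lambda=\rme^t\alpha$. The {\bf area} of a disc $u\co\D\to W$ is $\int_\D u^*\rmd\lambda$. All almost complex structures on $W$ will be compatible with $\rmd\lambda$. Define $J_\alpha$ by $J_\alpha\partial_t=R$ and by $J_\alpha=j$ on $\xi\cong TM'/\ker\omega$. Then
\begin{equation}\label{eq:metric}
\rmd\lambda(v,J_\alpha v)=\rme^t\big(\rmd t(v)^2+\alpha(v)^2+|v|_\perp^2\big).
\end{equation}
Where $u=(a,f)$ is $J_\alpha$-holomorphic we have, for every unit vector $e\in\C$,
\begin{equation}\label{eq:cr}
f^*\alpha=-\rmd a\circ\rmi,
\qquad
f^*\rmd\alpha=|Tf(e)|_\perp^2\;\rmd x\wedge\rmd y.
\end{equation}
In particular, $a$ is subharmonic there.

\subsection{A depth estimate}

\begin{prop}\label{prop:depth}
Let $J=J_\alpha$ on $\{t\leq0\}$. Let $u=(a,f)$ be a $J$-holomorphic disc of area at most $E$ with $a>0$ on $\partial\D$. Then $\min a\geq-C_EE$.
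\end{prop}

\begin{proof}
Lift $f$ to $\wM$. By \eqref{eq:cr} the function
\[
A(s)=\int_{\{a\leq s\}}f^*\rmd\alpha,\qquad s\in(\min a,0),
\]
is non-decreasing. The regular values $s$ of $a$ form an open set of full measure. For such $s$ the level $\Gamma_s=\{a=s\}$ is a non-empty finite union of circles in the interior of $\D$. Let $e$ be its unit tangent vector for the boundary orientation of $\{a\leq s\}$. Then $f^*\alpha(e)=|\nabla a|>0$. Stokes' theorem and the coarea formula give
\[
A(s)=\int_{\Gamma_s}|\nabla a|>0,
\qquad
A'(s)=\int_{\Gamma_s}\frac{|Tf(e)|_\perp^2}{|\nabla a|}.
\]
By the Cauchy--Schwarz inequality, $\ell_\perp(f|_{\Gamma_s})^2\leq A(s)A'(s)$.

Next, $\rme^sA(s)=\int_{\Gamma_s}u^*\lambda\leq E$. Letting $s\to0$ and using that $A$ is non-decreasing, we get $A\leq E$ throughout. So Lemma~\ref{lem:iso} applies to each of the loops $\gamma_i$ that make up $f|_{\Gamma_s}$, and
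\[
A(s)=\sum_i\int_{\gamma_i}\alpha
\leq C_E\Big(\sum_i\ell_\perp(\gamma_i)\Big)^2
\leq C_E\,A(s)A'(s).
\]
Thus $A'\geq1/C_E$ almost everywhere. Since $A$ is monotone with values in $[0,E]$, the interval $(\min a,0)$ has length at most $C_EE$.
\end{proof}

\subsection{A distance estimate\label{subsec:distance}}

We measure distances in $W$ by $\rmd t^2+g$. This metric is complete, with bounded curvature and positive injectivity radius.

The {\bf monotonicity lemma} \cite[Proposition~4.3.1]{sik94} then reads as follows. Suppose that $|\rmd\lambda|\leq C$ and $|v|^2\leq C\,\rmd\lambda(v,Jv)$ on $U\subset W$. There are $r_0\in(0,1]$ and $c_0>0$, depending only on $g$ and $C$, with this property: if a non-constant $J$-holomorphic disc passes through the centre of a ball in $U$ of radius $r\leq r_0$, and its boundary misses the ball, then it has area at least $c_0r^2$ in the ball.

\begin{cor}\label{cor:confine}
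Let $K\subset W$ be compact, let $J=J_\alpha$ outside $K$, and let $E>0$. All $J$-holomorphic discs of area at most $E$ with boundary in $K$ lie in one compact subset of $W$.
\end{cor}

\begin{proof}
A translation in $t$ preserves $J_\alpha$ and rescales areas, so we may assume $K\subset(0,t_1)\times M'$. By Proposition~\ref{prop:depth} and the maximum principle, the discs lie in $[-C_EE,t_1]\times M'$. By \eqref{eq:norms} and \eqref{eq:metric}, the monotonicity lemma applies on $([-C_EE-1,t_1+1]\times M')\setminus K$.

A disc that reaches distance $2Nr_0$ from $K$ contains points at the distances $2r_0,4r_0,\ldots,2Nr_0$. The open $r_0$-balls about these points are disjoint and miss $K$. Hence $Nc_0r_0^2\leq E$, and the claim follows from completeness.
\end{proof}


\section{Compactness\label{sec:moduli}}

A belt sphere and a Legendrian open book give rise to the same kind of boundary condition $P\subset W$. We construct it in both cases and show that its discs of least area form a compact manifold.

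Regard $W$ as the bundle of positive multiples of $\alpha$ in $T^*M'$, with tautological form $\lambda$. A contact embedding into $M'$ then lifts to an embedding of symplectisations that preserves Liouville forms. If the embedding reverses the coorientation, we first replace $(\alpha,\omega)$ by $(-\alpha,-\omega)$.

\subsection{Belt spheres\label{subsec:belt}}

Let $1\leq k\leq n-1$ and $m=2n-1-k$. On $(\C^n,\rmd x\wedge\rmd y)$ consider a Liouville vector field
\[
Y=\sum_{i=1}^n\big(a_ix_i\partial_{x_i}+b_iy_i\partial_{y_i}\big),\qquad a_i+b_i=1,
\]
with $b_i>0$ for all $i$ and $a_i>0$ for $i>k$. It is expanding on $\Pi=\{x_1=\dots=x_k=0\}$. Take a hypersurface transverse to $Y$ that meets $\Pi$ in an $m$-sphere which crosses each flow line in $\Pi\setminus\{0\}$ once. The Liouville form makes this hypersurface a contact manifold.

A {\bf belt sphere of index $k$} is the image $S\subset M'$ of such a sphere under a contact embedding of a neighbourhood. For the standard handle \cite[Section~6.2]{gei08}, the pair $(a_i,b_i)$ is $(-1,2)$ for $i\leq k$ and $(\frac12,\frac12)$ for $i>k$. Following the flow of $Y$, we identify a neighbourhood of $\Pi\setminus\{0\}$ in $\C^n$ with a neighbourhood of $\R\times S$ in $W$, preserving Liouville forms.

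Write points of $\C^n$ as $(z,w)\in\C^{n-1}\times\C$. Then $\Pi=\Pi_0\times\C$. Let $D$ be the closed unit ball of $\Pi_0\cong\R^{m-1}$, and put $\D_\eps=\{|w|^2\leq2\eps\}$. We set
\[
P=D\times\partial\D_\eps\subset W,\qquad\theta=\arg w.
\]
The intersections of $P$ with the Lagrangian cylinders $\{\mathrm{Re}\,z=\mathrm{const}\}\times\partial\D_\eps$ are called its {\bf leaves}. The sphere $\partial(D\times\D_\eps)$ is homotopic to $S$ in $W$.

\subsection{Legendrian open books\label{subsec:lob}}

A {\bf Legendrian open book with boundary} \cite[Section~3]{mnw13} is a compact connected $n$-dimensional submanifold $N\subset M'$ with $\partial N\neq\emptyset$ and the following structure. There is a non-empty closed submanifold $B\subset\Int N$ of codimension two, and a fibration $\theta\co N\setminus B\to S^1$ that is the angle coordinate on a neighbourhood $B\times\D$. The fibres of $\theta$ are transverse to $\partial N$. The fibres and $\partial N$ are Legendrian.

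Thus $\alpha|_{TN}=h\,\rmd\theta$ for a function $h$ on $N\setminus B$. At a zero of $\alpha|_{TN}$ we have $\rmd\alpha|_{TN}\neq0$, because $\xi$ has no isotropic subspace of dimension $n$. This has two consequences. Near $B$, Hadamard's lemma shows that $h$ is $|w|^2$ times a smooth function, where $w$ is the coordinate on $\D$, and this function has no zeros on $B$. Away from $B$, we have $\rmd h\wedge\rmd\theta\neq0$ at every zero of $h$.

So $\{h=0\}$ is a Legendrian hypersurface of $N$ transverse to the fibres. Cut $N$ along it, keep a piece that meets $B$, and reverse $\theta$ if necessary. We may then assume that $h>0$ outside $Z:=B\cup\partial N$.

The model near $Z$ is the disjoint union
\[
X=(T^*B\times\C)\sqcup T^*\partial N,
\qquad
N_0=(B\times\C)\sqcup\{s\,\rmd\theta\mid s\geq0\}\subset X.
\]
The Liouville form $\lambda_X$ is the canonical one on the cotangent bundles and $\frac12|w|^2\rmd\theta$ on $\C$. On $N_0$ it equals $h_0\,\rmd\theta$, with $h_0=\frac12|w|^2$ and $h_0=s$, respectively. We view $Z$ as the zero section of $X$.

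\begin{lem}\label{lem:model}
A neighbourhood of $Z$ in $(M',\xi)$ is contactomorphic to a neighbourhood of $\{0\}\times Z$ in $(\R\times X,\rmd y+\lambda_X)$, in such a way that $N$ corresponds to $\{0\}\times N_0$ and $\theta$ is preserved.
\end{lem}

\begin{proof}
Identify $N$ with $N_0$ near $Z$ by the neighbourhood $B\times\D$ and by a collar on which $\theta$ does not depend on $s$. Multiply $\alpha$ by a positive function so that it agrees with the model form on $TN$.

Along $Z$, the bundle $TN\subset\xi$ has rank $n$, and $\rmd\alpha$ has rank $2$ on it. So it is coisotropic in $\xi$. An isomorphism of coisotropic subbundles that preserves the induced forms extends to an isomorphism of the ambient symplectic bundles. Hence our identification extends to a diffeomorphism of neighbourhoods under which the two contact forms, and their differentials on $\xi$, agree at the points of $Z$.

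The linear interpolation $\alpha_\tau$ between the two forms is contact near $Z$, and $\dot\alpha_\tau$ vanishes on $TN$. Choose a function $\chi$ with $\chi=0$ and $\rmd\chi=-\dot\alpha_\tau$ at all points of $N$ near $Z$. Gray's equation $\dot\alpha_\tau+\mathcal L_{v_\tau}\alpha_\tau\in\R\alpha_\tau$ has a unique solution $v_\tau$ with $\alpha_\tau(v_\tau)=\chi$. This solution vanishes on $N$, and its flow gives the contactomorphism.
\end{proof}

Let $\alpha_1$ be a positive multiple of $\alpha$ that equals the model form near $Z$, and write $\alpha_1|_{TN}=h_1\rmd\theta$. For small $\eps>0$ put
\[
P=\Big\{\tfrac{\eps}{h_1(q)}\,\alpha_1|_q\;\Big|\;q\in N\setminus B,\ h_1(q)\geq\eps\Big\}\subset W.
\]
This is a copy of $N$ with a tubular neighbourhood of $Z$ removed, so it is compact and connected. We have $\lambda|_{TP}=\eps\,\rmd\theta$. Thus $P$ is Lagrangian, and we regard it as a single leaf.

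The symplectisation of the model is $\{x>0\}\times X\subset\C\times X$, with coordinate $z=x+\rmi y$ and Liouville form $x\,\rmd y+\lambda_X$. The model itself sits at $x=1$. The Liouville flow preserves $\{y=0\}\times N_0$ and $\theta$, and on this set the Liouville form is $h_0\,\rmd\theta$. Therefore, in a neighbourhood of $\{1\}\times Z$ that is independent of $\eps$, the set $P$ coincides with $D\times\{h_0=\eps\}$, where now $D=(-\infty,1]\subset\C$.

\subsection{Standard discs}

For a belt sphere put $X=\C$ and $Z=B=\{0\}$. In both situations we have found, for all small $\eps$, a compact connected manifold $P\subset W$ with the following properties.
\begin{itemize}
\item[(P1)] On each leaf, $\lambda$ is closed and cohomologous to $\eps\,\rmd\theta$.
\item[(P2)] There are $\delta>0$ and a compact neighbourhood $X_0$ of $Z$ in $X$, both independent of $\eps$, such that the box
\[
\UU=\{z\mid\dist(z,\partial D)\leq3\delta\}\times X_0
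\]
is symplectically embedded in $W$. Inside $\UU$ we have $P=D\times\Lambda_\eps$, and the coordinate $z$ maps each leaf into an affine Lagrangian subspace. Moreover, $\partial P=\partial D\times\Lambda_\eps$.
\item[(P3)] $\Lambda_\eps$ consists of $B\times\partial\D_\eps\subset T^*B\times\C$ and, for an open book, the graph of $\eps\,\rmd\theta$ in $T^*\partial N$.
\end{itemize}

Fix compatible almost complex structures on the cotangent bundles. Together with $\rmi$ on the complex factors they define a product structure $J_\UU$ on $\UU$. The discs
\[
\zeta\longmapsto\big(z_0,b,\sqrt{2\eps}\,\zeta\big)\in\UU,\qquad z_0\in D,\ b\in B,
\]
and their reparametrisations are called {\bf standard}. The {\bf collar} of $P$ is the part of $P\cap\UU$ where $\dist(z,\partial D)\leq\delta$.

\begin{lem}\label{lem:standard}
The following holds for all small $\eps$. Let $J=J_\UU$ on $\UU$, and let $u$ be a $J$-holomorphic disc of area $2\pi\eps$ with boundary on a leaf. If $u(\D)\subset\UU$, or if $u(\partial\D)$ meets the collar, then $u$ is standard.
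\end{lem}

\begin{proof}
Suppose that $u(\D)\subset\UU$. The $z$-component has boundary on an affine Lagrangian subspace, and the cotangent component has boundary on the graph of a closed $1$-form. Both have area zero, so both are constant. This excludes $T^*\partial N$. The remaining $w$-component maps $(\D,\partial\D)$ to $(\D_\eps,\partial\D_\eps)$ with degree one, so $u$ is standard.

Now suppose that $u(1)$ lies in the collar. Let $z_0$ be its $z$-coordinate and let $O$ be the open $\delta$-ball about $z_0$. Fix a compact neighbourhood $X_1\subset\Int X_0$ of $Z$. As $\eps\to0$, the set $\Lambda_\eps$ approaches $Z$. So the points of $O\times\partial X_1$ keep a definite distance from $P$ and from $W\setminus\UU$, independent of $\eps$ and $z_0$. For small $\eps$ the monotonicity lemma on $\UU$ shows that $u$ avoids these points.

Hence $u^{-1}(O\times X_1)$ is open in $\D$, and $z\circ u$ maps it properly to $O$. Let $G$ be its component containing $1$. By (P2), Schwarz reflection extends $z\circ u$ to a proper holomorphic map from the double of $G$ to $O$. If this map is not constant, its image is a closed analytic curve in $O$ through the centre. By Lelong's inequality such a curve has area at least $\pi\delta^2$. Then $2\pi\eps\geq\pi\delta^2/2$, which is false for small $\eps$.

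So $z\circ u$ is constant on $G$. By properness $G$ is compact, hence $G=\D$, and we are in the first case.
\end{proof}

\subsection{The moduli space}

Fix such an $\eps$, and a compact set $K$ with $P\cup\UU\subset\Int K$. Consider the structures $J$ that equal $J_\UU$ on $\UU$ and $J_\alpha$ outside $K$. Let $\MM$ be the space of $J$-holomorphic discs of area $2\pi\eps$ and Maslov index $2$ with boundary on some leaf, modulo the group $\Aut(\D,1)$ of automorphisms fixing $1$. Define $\ev\co\MM\to P$ by $\ev[u]=u(1)$.

\begin{prop}\label{prop:moduli}
For generic $J$ the space $\MM$ is a compact manifold of the same dimension as $P$, with boundary $\ev^{-1}(\partial P)$. Over the components of the collar that belong to $B$, the map $\ev$ is a diffeomorphism. The components that belong to $\partial N$ have empty preimage. In the case of a belt sphere, $\MM$ is orientable.
\end{prop}

\begin{proof}
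The statements about the collar follow from Lemma~\ref{lem:standard}. That lemma also gives the manifold structure near $\ev^{-1}(\partial P)$, and it shows that the boundaries of all non-standard discs stay in a compact subset of $\Int P$. Since $W$ is exact, there are no non-constant holomorphic spheres. By (P1), every non-constant holomorphic disc on a leaf has area in $2\pi\eps\Z_{>0}$.

\emph{Regularity.} By Lazzarini's theorem \cite{laz11}, a non-constant holomorphic disc with Lagrangian boundary can be cut into pieces, each of which covers a simple disc. Here simple means that the injective points are dense. Our discs have the least possible area, so they are simple.

A non-standard disc is not contained in $\UU$. It therefore has an injective point mapped to $\Int K\setminus\UU$, where $J$ may be varied freely. By the Sard--Smale argument \cite[Section~3.2]{mdsa04}, all such discs are regular for generic $J$. At a standard disc the linearised operator splits into operators on line bundles of Maslov indices $0,\ldots,0,2$. These are onto by \cite[Theorem~C.1.10]{mdsa04}. The index for a fixed leaf is $n+2$, and $\Aut(\D,1)$ has dimension $2$. Adding the $\dim P-n$ parameters of the leaf gives $\dim\MM=\dim P$.

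\emph{Compactness.} By Corollary~\ref{cor:confine}, all the discs lie in a compact subset of $W$. Given a sequence of them, we may assume that the leaves converge, and we identify these with the limit leaf by diffeomorphisms that tend to the identity. By Gromov compactness \cite{fra08}, a subsequence converges to a stable map of area $2\pi\eps$. This area is minimal, so the limit is a single disc, and the convergence is smooth after reparametrisation. As $\MM$ is a circle bundle over the space of unparametrised discs, it is compact.

\emph{Orientation.} For a belt sphere, the bundle of tangent spaces to the leaves is trivial over $P$, and so is its normal bundle in $TP$. A trivialisation of the boundary condition orients the determinant line of the linearised operator \cite[Section~8.1]{fooo}. Since $\Aut(\D,1)$ is connected, $\MM$ is orientable.
\end{proof}


\section{Contractible closed characteristics\label{sec:orbits}}

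We now draw the topological consequences of Proposition~\ref{prop:moduli} and prove the two theorems of the introduction.

\subsection{Open books}

\begin{thm}\label{thm:lob}
If $\alpha$ is aperiodic and $n\geq2$, then $(M',\xi)$ contains no Legendrian open book with boundary.
\end{thm}

\begin{proof}
Otherwise $\ev\co(\MM,\partial\MM)\to(P,\partial P)$ has a mod $2$ degree, because $P$ is connected. Counting preimages in the collar gives $1$ near $B$ and $0$ near $\partial N$.
\end{proof}

\subsection{A double suspension}

Let $S\subset M'$ be a belt sphere of index $k$ and dimension $m=2n-1-k\geq2$.

\begin{lem}\label{lem:susp}
There is a compact connected oriented $(m-1)$-manifold $\Sigma$ with $\partial\Sigma=S^{m-2}$ such that the inclusion $S\to M'$ factors, up to homotopy, as
\[
S\cong\partial\Sigma\wedge S^2\subset\Sigma\wedge S^2\longrightarrow M'.
\]
\end{lem}

\begin{proof}
Let $\Sigma\subset\MM$ be the preimage of a regular value of $\theta\circ\ev$, with its closed components removed. Its boundary consists of one standard disc for each point of $\partial D=S^{m-2}$. Hence $\Sigma$ is connected.

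The group $\Aut(\D,1)$ is contractible. So we can choose parametrisations of the discs continuously over $\Sigma$, extending the linear ones over $\partial\Sigma$. This gives a map $\Phi\co\Sigma\times\D\to W$ that sends $\Sigma\times\partial\D$ into $P$ and maps $\partial\Sigma\times\D$ homeomorphically onto $\partial D\times\D_\eps$.

Choose a base point $z_*\in\partial D=\partial\Sigma$. The set $\CC=P\cup(\{z_*\}\times\D_\eps)$ is a contractible subcomplex of the sphere $S_\eps=\partial(D\times\D_\eps)$. So collapsing $\CC$ changes the homotopy type of neither $S_\eps$ nor $W$. The map $\Phi$ descends to
\[
\Sigma\wedge S^2=(\Sigma\times\D)\big/\big(\Sigma\times\partial\D\cup\{z_*\}\times\D\big)\longrightarrow W/\CC\simeq M',
\]
and it carries $\partial\Sigma\wedge S^2$ homeomorphically onto $S_\eps/\CC$. Finally, $S_\eps$ is homotopic to~$S$.
\end{proof}

\begin{thm}\label{thm:belt}
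If $\alpha$ is aperiodic, then the following hold.
\begin{enumerate}
\item[(a)] $S$ is zero in $\Omega^{SO}_mM'$.
\item[(b)] If $m\leq4$, then $S$ is null-homotopic.
\item[(c)] If $k=1$, then $S$ is null-homotopic. If in addition $\wM$ is not compact, then every lift of $S$ bounds a compact contractible domain in $\wM$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The inclusion $\partial\Sigma\to\Sigma$ is null-bordant. By the suspension isomorphism in reduced bordism, so is its double suspension.

(b) Capping $\Sigma$ with a ball gives a closed oriented manifold of dimension at most $3$, which is stably parallelisable. Such a framing extends over the ball, so it induces the standard framing on $\partial\Sigma$. Thus $\Sigma$ is a framed null-bordism of $\partial\Sigma\to\Sigma$, and by the Pontryagin--Thom theorem this map is stably null-homotopic. The space $\Sigma\wedge S^2$ is $2$-connected. By Freudenthal's theorem its homotopy groups in degrees $m\leq4$ are stable. So $\partial\Sigma\wedge S^2\to\Sigma\wedge S^2$ is null-homotopic.

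(c) A neighbourhood of $S$ lifts to $\wM$, so we may assume $M'=\wM$. Then $S$ cuts $\wM$ into two domains $A_1$ and $A_2$, which are simply connected by van Kampen's theorem. Lemma~\ref{lem:susp} gives a map of pairs $(\Sigma\wedge S^2,\partial\Sigma\wedge S^2)\to(\wM,S)$ that has degree $\pm1$ onto $S$. It sends the fundamental class to $d_1[A_1]+d_2[A_2]$, where $d_i=0$ if $A_i$ is not compact. Taking boundaries gives $d_1-d_2=\pm1$.

Given a prime $p$, choose $i$ with $p\nmid d_i$. Then $A_i/S$ is a closed oriented topological manifold, and the induced map $(\Sigma/\partial\Sigma)\wedge S^2\to A_i/S$ is injective on $H^{m+1}(\,\cdot\,;\F_p)$. In a suspension, products of classes of positive degree vanish. By Poincar\'e duality $A_i/S$ is therefore an $\F_p$-homology sphere, which means that $A_i$ is $\F_p$-acyclic.

If $\wM$ is not compact, the same $i$ serves for all $p$. Then $A_i$ is acyclic and simply connected, hence contractible. In general, Serre's mod $\mathcal C$ Hurewicz theorem shows that $\pi_mA_i$ is finite of order prime to $p$. So the class of $S$ in $\pi_m\wM$ has finite order prime to every $p$, and it vanishes.
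\end{proof}

\subsection{The five cases\label{subsec:proof}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We show that each hypothesis contradicts aperiodicity.

(1) and (3). An overtwisted $3$-manifold contains the disc $\{z=0,\ r\leq\pi\}$ of the model $\cos r\,\rmd z+r\sin r\,\rmd\theta$, and this disc is a Legendrian open book with boundary. So both cases contradict Theorem~\ref{thm:lob}.

(2). By the sphere theorem, $\wM$ contains an embedded sphere that is not null-homotopic. By case (1), $\wM$ is tight. We use three facts from Giroux's theory \cite[Sections~2.5 and~4.8]{gei08}. After a perturbation the sphere is convex, and by tightness its dividing set is connected. It can then be isotoped to have the characteristic foliation of the belt sphere of the standard $1$-handle. This foliation determines the germ of the contact structure. So the sphere is a belt sphere, which contradicts Theorem~\ref{thm:belt}(b) for $\wM$.

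(4). Case (4a) contradicts Theorem~\ref{thm:belt}(c). Cases (4b) and (4c), where $m=3$ and $m=4$, contradict part (b). Case (4d) contradicts part (a).

(5). First, $\wM$ is not compact. For a deck transformation $\varphi$, the form $\varphi^*\alpha-\alpha$ is exact. If $\wM$ were compact, the volume forms $\varphi^*\alpha\wedge\omega^{n-1}$ would all have the same integral, and hence the same sign. The average of the forms $\varphi^*\alpha$ would then descend to a contact form on $M$ with differential $\omega$.

By the construction in \cite[Section~2.2]{wz18}, every lift of the connecting sphere of $M=M_1\#M_2$ is a belt sphere of index $1$. So each lift to $\wM$ has a compact contractible side, and its other side is not compact. We now take an innermost lift, as in \cite[Proposition~3.10]{hat}. A compact side contains only finitely many lifts, and it contains the compact side of each of them. Hence some compact side $A$ has no lift in its interior.

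This $A$ covers $M_1$ or $M_2$ with an open ball removed. The covering has one sheet, because $\partial A$ is a single sphere. So one of the summands is a homotopy sphere, contrary to the assumption.
\end{proof}

\subsection{Magnetic energy surfaces\label{subsec:magnetic}}

The primitives and the deformation used below are those of \cite[Section~6.4]{bwz}. We exhibit the belt sphere explicitly.

\begin{proof}[{\bf Proof of Theorem \ref{thm:magnetic}}]
Let $n=\dim Q$ and $M=\{H=0\}$, and let $M'$ be the preimage of $M$ in $T^*\widetilde Q$. For $s\in[0,1]$ let $\mathcal X_s$ be the Hamiltonian vector field for the magnetic form $s\sigma$. With $F=\langle p,\rmd V\rangle$ and $\eta>0$ put
\[
\alpha_s=\big(p\,\rmd q+s\vartheta-\eta\,\rmd F\big)|_{TM'},
\qquad
\alpha_s(\mathcal X_s)=|p|^2+s\langle\vartheta,p\rangle-\eta\,\rmd F(\mathcal X_s).
\]
Where $\vartheta\neq0$ we have $|p|^2>2v_0$. Hence $|p|^2+s\langle\vartheta,p\rangle\geq\kappa|p|^2$ for a constant $\kappa>0$. The function $-\rmd F(\mathcal X_s)$ is defined on the compact set $[0,1]\times M$, and it equals $|\rmd V|^2>0$ where $p=0$. So for small $\eta$ the functions $\alpha_s(\mathcal X_s)$ are uniformly positive. Thus the forms $\alpha_s$ define virtually contact structures, with constants independent of $s$.

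Gray's vector field for this family lies in $\ker\alpha_s$, and its contraction with $\rmd\alpha_s$ equals $-\vartheta$ on $\ker\alpha_s$. By \eqref{eq:norms} it is bounded, hence complete. So $\ker\alpha_1$ is isotopic to $\ker\alpha_0$, which is lifted from $M$. The pairs of a metric and a potential with the given sublevel set $\{V\leq0\}$, and with $0$ as a regular value, form a convex set. By Gray stability on $M$, we may use any such pair to study $\ker\alpha_0$.

Choose an embedded non-contractible loop in $Q$ that meets the disc $\{V\geq0\}$ in a diameter. Near the rest of the loop take coordinates $(q',q_n)$ in which this arc is $\{q'=0,\ |q_n|\leq1\}$ and $\{V\leq0\}=\{|q_n|\leq1\}$. We may assume that the metric is Euclidean there and that $V=\frac12(q_n^2-1)$. Then $F=p_nq_n$, and $\alpha_0$ is induced by the Liouville vector field
\[
p'\partial_{p'}+(1-\eta)\,p_n\partial_{p_n}+\eta\,q_n\partial_{q_n}.
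\]
So $S=\{q'=0,\ |p|^2+q_n^2=1\}$, lifted to $M'$, is a belt sphere of index $n-1$ in the sense of Section~\ref{subsec:belt}.

The lifted arc joins two different lifts of the disc. The zero covectors over the boundary of one of them form an $(n-1)$-sphere in $M'$, which meets $S$ transversely in exactly one point. Hence $S$ is not null-bordant, and by Theorem~\ref{thm:belt}(a) the form $\alpha_1$ is not aperiodic.

A contractible periodic orbit of $\mathcal X_1$ in $M'$ projects to a motion that is contractible in $\{V\leq0\}$. This motion is not constant, since otherwise $p=0$ along it and the orbit would be a single point.
\end{proof}


\end{document}
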